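\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cY{\mathcal Y}
\def\fm{\mathfrak m}
\def\lA{\mathsf a}
\def\lB{\mathsf b}
\def\lC{\mathsf c}
\def\lD{\mathsf d}
\def\word{\mathsf w}

\begin{document}

\title{Subdiffusive Limit Theorems for Lorentz Gases\\ in Random Labyrinths}
\author{Claude}
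\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a planar Lorentz gas with finite horizon in which a random set of gates is closed by mirrors. The disorder is frozen and the motion is deterministic. When the open gates form a comb with heavy-tailed teeth, we find the scaling limit of the position. Depending on the law of the teeth, it is the Fontes--Isopi--Newman singular diffusion, a spatially subordinated Brownian motion or, for almost every comb, the fractional kinetics process. When the open gates form a uniform spanning tree, we prove that the displacement up to time $T$ has order $T^{4/13}$. The proofs reduce the billiard to a centered random walk on a free group. For combs, we then establish the joint convergence of the walk induced on the backbone and of its clock.
\end{abstract}

\tableofcontents

\part{Introduction}

\section{Background on Lorentz gases}

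In a Lorentz gas, a point particle travels at unit speed among fixed convex obstacles, the \emph{scatterers}, and bounces off them elastically. Randomness enters only through the initial condition and, possibly, through the choice of the table. For a periodic planar table with bounded free flights, the rescaled position converges to Brownian motion \cite{BS,BSC}.

Much less is known for tables with frozen disorder, when the size and the density of the scatterers are kept fixed. The Brownian limit survives the modification of finitely many scatterers \cite{DSV}. Recurrent aperiodic gases are ergodic and K-mixing \cite{Le,CL}, and random tubes are almost surely recurrent \cite{CLS}. Simplified models, with expanding maps in place of the billiard, are studied in \cite{AL,DK}. For the billiards themselves, limit theorems in aperiodic tables are among the open problems of the recent survey \cite[Section 8]{DL}.

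Strong disorder is expected to make the particle subdiffusive, in the same way as it does a random walk; see \cite{HFF} for numerical evidence. For random walks this phenomenon is well understood. On a comb, excursions into the teeth lead to the fractional kinetics process \cite{HKW,Be}. Bouchaud's trap model on $\Z$ converges to the singular diffusion of Fontes, Isopi and Newman \cite{FIN}, which keeps a memory of the environment. Ben Arous, Cabezas, \v Cern\'y and Royfman \cite{BCCR} classified the limits of randomly trapped walks on $\Z$ and found a third type, the spatially subordinated Brownian motions. On the uniform spanning tree of $\Z^2$, Barlow and Masson \cite{BM} obtained the displacement exponent $4/13$.

For billiards, Gaussian limits with an independent random clock have been proved for Birkhoff sums of localized observables, by P\`ene and Thomine \cite{PT} in the periodic Lorentz gas and by Lenci, P\`ene and Zhang \cite{LPZ} in tables with finitely many infinite cusps. In those works the clock counts the returns to one fixed region. To our knowledge, no subdiffusive limit law or exponent was known for the position of a billiard particle in a random table. Here we obtain all four of the behaviors listed above.

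We start from a locally finite family of disjoint compact convex scatterers in $\R^2$, with $C^3$ boundaries of positive curvature, and we assume:
\begin{itemize}
\item[\textbf{(h1)}] The family is invariant under the reflections in the lines $x=j$ and $y=j$, $j\in\Z$.
\item[\textbf{(h2)}] Every point of $\Z^2$ is interior to a scatterer.
\item[\textbf{(h3)}] The free flights are bounded.
\end{itemize}
An example is given by discs of radius $0.4$ centered on $\Z^2$ and discs of radius $0.25$ centered on $\Z^2+(\frac12,\frac12)$.

We identify $z\in\Z^2$ with the \emph{cell} $z+[0,1]^2$. A \emph{labyrinth} is an infinite connected subgraph $V$ of $\Z^2$ containing $o=(0,0)$. Its table $Q_V$ is the union of the cells of $V$, minus the scatterers, with a mirror on every side of a cell that does not correspond to an edge of $V$. All the disorder is thus carried by the mirrors. We make no claim about gases whose scatterers are themselves random.

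\section{Limit theorems for combs and mazes}

The particle starts in the cell $o$, with a fixed law $P$ that is absolutely continuous with respect to the Liouville measure. We denote by $q(t)$ its position and by $X(t)$ the first coordinate of $q(t)$. The symbols $\bP$ and $\bE$ refer to the labyrinth. The arrow $\Longrightarrow$ means convergence in law for the locally uniform topology. Such a convergence is \emph{quenched} if it holds under $P$ for almost every labyrinth, and \emph{annealed} if it holds under $\bP\otimes P$.

Given $L=(L_x)_{x\in\Z}$ with $L_x\in\{1,2,\dots,\infty\}$, the \emph{comb} is the labyrinth with vertices $(x,y)$, $0\le y\le L_x$, in which horizontal edges are present only on the \emph{backbone} $\cB=\Z\times\{0\}$ and all vertical edges are present. The effect of a tooth of length $l$ will be measured by
\[
k(l,\lambda):=\sqrt\lambda\,\tanh\big(l\sqrt\lambda\big),\qquad\lambda>0,
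\]
and we put $\Phi(\lambda):=\bE\,k(L_0,\lambda)$. The partial fraction expansion of $\tanh$ shows that $k(l,\cdot)$ is the Laplace exponent of a subordinator. Moreover
\begin{equation}\label{kscal}
\sqrt r\,k(l,\lambda)\le k(l,r\lambda)\le r\,k(l,\lambda)\quad(r\ge1),\qquad k(l,1/T)\asymp\frac{l\wedge\sqrt T}{T}.
\end{equation}

\begin{defn}\label{def:Xi}
A family $\fm=(m_\lambda)_{\lambda>0}$ of Radon measures on $\R$ with full support is {\bfseries admissible} if $\sqrt r\,m_\lambda\le m_{r\lambda}\le r\,m_\lambda$ for $r\ge1$, and if $\lambda\mapsto m_\lambda(v)$ is the Laplace exponent of a subordinator for every nonnegative $v\in C_c(\R)$.

Let $B$ be a standard Brownian motion with occupation densities $\ell_s\in C_c(\R)$. Given $B$, let $\Delta$ start at $0$ and have independent increments, with
\[
\EE\big[e^{-\lambda(\Delta_s-\Delta_r)}\mid B\big]=\exp\big(-m_\lambda(\ell_s-\ell_r)\big),\qquad r<s.
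\]
We set $\Xi^{\fm}(t):=B_{\Delta^{-1}(t)}$, where $\Delta^{-1}(t):=\inf\{s:\Delta_s>t\}$.
\end{defn}

The clock $\Delta$ is finite, strictly increasing and unbounded, so $\Xi^\fm$ is continuous. If $\fm$ is random, the construction is made conditionally on $\fm$. Three cases matter, and we name them as in \cite{BCCR}.
\begin{itemize}
\item If $m_\lambda=c\lambda^\alpha dx$, then $\Delta$ is an $\alpha$-stable subordinator independent of $B$, and $\Xi^\fm$ is the \emph{fractional kinetics} (FK) process. Its density solves the time-fractional diffusion equation $c\,\partial_t^\alpha\rho=\frac12\partial_x^2\rho$ \cite{MS}.
\item If $m_\lambda=\lambda m$ with $m$ a positive stable random measure of index $a<1$, then $\Xi^\fm$ is the \emph{Fontes--Isopi--Newman} (FIN) diffusion of index $a$.
\item If $m_\lambda=\sum_if_i(\lambda)\delta_{x_i}$ for a Poisson process $(x_i,f_i)$, then $\Xi^\fm$ is a \emph{spatially subordinated Brownian motion} (SSBM).
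\end{itemize}

In the next two theorems, $c_1$ and $c_2$ are the positive constants defined in \eqref{constants}. They depend only on the scatterers and on the law of $L$. For a normalization $N_T$ to be specified, we write
\[
X_T(t):=X(c_1Tt)/N_T .
\]

Our first model is made of blocks of equal teeth. Let $W$ be a positive integer random variable with $\bP(W=1)>0$ and $\bP(W>w)\sim w^{-\beta}$, where $\beta>1$. Cut $\Z$ into blocks by the stationary renewal process with increments distributed as $W$. In a block of width $w$, give every tooth the length $\lceil w^\theta\rceil$. We assume $\theta>\beta-1$, so that $\bE L_0=\infty$, and we put $a:=\beta/(1+\theta)<1$. Let $(x_i,w_i)$ be a Poisson process on $\R\times(0,\infty)$ with intensity $(\beta/\bE W)\,w^{-\beta-1}dx\,dw$.

\begin{theorem}[Combs with blocks: FIN, SSBM and FK limits]\label{thm:blocks}
As $T\to\infty$, we have $X_T\Longrightarrow\Xi^{c_2\fm}$ in each of the following cases.
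\begin{itemize}
\item[(i)] If $\theta<\beta+1$, with $N_T=T^{a/(1+a)}$ and $m_\lambda=\lambda\sum_iw_i^{1+\theta}\delta_{x_i}$. The convergence is annealed and the limit is a FIN diffusion of index $a$.
\item[(ii)] If $\theta=\beta+1$, with $N_T=T^{a/(1+a)}$ and $m_\lambda=\sum_iw_i\,k(w_i^\theta,\lambda)\,\delta_{x_i}$. The convergence is annealed and the limit is an SSBM.
\item[(iii)] If $\theta>\beta+1$, with $\alpha=\frac12+\frac{\beta-1}{2\theta}$, $N_T=\Phi(1/T)^{-1/2}\sim\mathrm{const}\cdot T^{\alpha/2}$ and $m_\lambda=\lambda^\alpha dx$. The convergence is quenched and the limit is an FK process.
\end{itemize}
\end{theorem}

For independent teeth, no assumption on the tail is needed.

\begin{theorem}[Combs with independent teeth: quenched limits]\label{thm:iid}
Let the $L_x$ be i.i.d.\ with $\bE L_0=\infty$. Put $N_T=\Phi(1/T)^{-1/2}$ and $\Phi_T(\lambda)=\Phi(\lambda/T)/\Phi(1/T)$. For almost every $L$, whenever $T_n\to\infty$ and $\Phi_{T_n}$ converges pointwise to some $\Psi$,
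\[
X_{T_n}\Longrightarrow\Xi^{c_2\fm},\qquad m_\lambda=\Psi(\lambda)\,dx .
\]
The whole family $(X_T)$ converges if and only if $\Phi$ is regularly varying at $0$. In particular, if $\bP(L_0>s)\sim cs^{-\gamma}$ with $c>0$ and $0\le\gamma<1$, then $X(T\,\cdot)/T^{(1+\gamma)/4}$ converges to an FK process of index $(1+\gamma)/2$.
\end{theorem}

The case $\gamma=0$ contains the periodic comb $L_x\equiv\infty$, where the particle spreads like $T^{1/4}$. Both theorems are proved in Section~\ref{sec:combs}.

The last theorem concerns a table that covers the whole plane and has a translation invariant law. We say that positive random variables $A_T$ \emph{have order} $a_T$ if the family $\log(A_T/a_T)$ is tight as $T\to\infty$.

\begin{theorem}[Uniform maze: displacement exponent]\label{thm:maze}
If $V$ is the uniform spanning tree of $\Z^2$, then $\max_{t\le T}|q(t)|$ has order $T^{4/13}$ under $\bP\otimes P$.
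\end{theorem}

This follows from a statement on general labyrinths, proved in Section~\ref{sec:maze}.

Part~\ref{part2} contains everything that is specific to billiards. Mirrors placed on lines of symmetry can be unfolded, as is done for a single wall in \cite{NS}. The dynamics then becomes an extension of a Sinai billiard by a Schreier graph; the spectral radius of such extensions is studied in \cite{JRS}. Using Young's tower \cite{Y} and the regeneration method of Zweim\"uller and Korepanov \cite{Zw,Ko}, we replace the billiard by a single random walk on a free group, which serves all labyrinths at once. This walk need not be reversible or of bounded range, so the random walk results quoted above do not apply to it. In Part~\ref{part3} we treat it by the method of oscillating test functions (see \cite{JKO}). We pass from the joint limit of an induced process and its clock to the limit in real time by inverting the clock, as in \cite{MS} and \cite[Section 5.2]{LPZ}.

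\part{Properties of Lorentz gases with mirrors}\label{part2}

\section{Labyrinths and words}

We give the grid lines four types: $\lA$ for $x$ even, $\lB$ for $x$ odd, $\lC$ for $y$ even and $\lD$ for $y$ odd. Each cell has one side of each type. Let
\[
\Gamma:=\langle\lA,\lB,\lC,\lD\mid\lA^2=\lB^2=\lC^2=\lD^2=1\rangle,
\]
with word length $|\cdot|$. This group acts on the right on every labyrinth. A letter sends a cell to its neighbor across the side of that type, unless that side is a mirror, in which case the cell is fixed.

Let $Q_\square$ be the unit square minus the scatterers. It is connected, being the image of the periodic table under folding along the grid lines. For any right $\Gamma$-set $Z$, take copies of $Q_\square$ indexed by $Z$. For each letter $s$, glue the side $s$ of the copy $z$ to the side $s$ of the copy $zs$, or make it a mirror if $zs=z$. By \textbf{(h1)}, for $Z=V$ we recover $Q_V$. A trajectory in the glued table projects to a billiard trajectory in $Q_\square$. Let $\word(t)\in\Gamma$ be the word formed by the sides that the projection hits during $(0,t]$. A particle starting in the copy $z$ is in the copy $z\word(t)$ at time $t$.

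Let $\Gamma_0$ be the normal subgroup of index $4$ made of the words with an even number of letters in $\{\lA,\lB\}$ and an even number in $\{\lC,\lD\}$. It contains no conjugate of a letter, so it is free by Kurosh's theorem. For a subgroup $H\subset\Gamma_0$, we write $Q^H$ for the table obtained from $Z=H\backslash\Gamma$. Then $Q^{\Gamma_0}$ is the Sinai table on the torus $\R^2/(2\Z)^2$, and $Q^H$ is a connected covering of it, unbranched by \textbf{(h2)}. Again by \textbf{(h2)}, the word of grid lines crossed by a path depends only on its homotopy class.

The main result of this part is the following.

\begin{proposition}\label{prop:regen}
There exist a subgroup $H\subset\Gamma_0$ of finite index, a probability $p$ on $H$ and a number $\bar t>0$ with these properties.
\begin{itemize}
\item[(a)] The support of $p$ generates the group $H$, and $\sum_gp(g)e^{\delta_0|g|}<\infty$ for some $\delta_0>0$.
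\item[(b)] $\sum_gp(g)\phi(g)=0$ for every homomorphism $\phi:H\to\R$.
\item[(c)] Let $\delta>0$. A trajectory in $Q_\square$ with an absolutely continuous initial law can be coupled with independent $H$-valued variables $g_0,g_1,\dots$, where $g_n$ has law $p$ for $n\ge1$, in such a way that with probability at least $1-\delta$ there are times $t_0<t_1<\cdots$ with
\[
t_n/n\to\bar t,\qquad\sup_{t_n\le t\le t_{n+1}}\big|(g_0g_1\cdots g_n)^{-1}\word(t)\big|=O(\log n).
\]
\end{itemize}
\end{proposition}

Hence, in every labyrinth, the particle follows the Markov chain
\begin{equation}\label{defZ}
Z_n:=o\,g_0g_1\cdots g_n\qquad\text{on the orbit}\quad\cO:=oH,
\end{equation}
up to a linear change of time and a logarithmic error in the graph distance.

\section{Properties of the induced system}

\subsection{The Young tower}

Let $F:\cM\to\cM$ be the collision map of $Q^{\Gamma_0}$, with its smooth invariant measure $\mu$. We use Young's theorem \cite{Y} (see also \cite{Ch}) in the following form. There are a set $\Lambda\subset\cM$, a probability $\nu$ on $\Lambda$, a countable partition of $\Lambda$ (mod $0$) into sets $\Lambda_i$ of positive measure, and a return time $R$, equal to a constant $R_i$ on $\Lambda_i$, such that $F^R:\Lambda\to\Lambda$ preserves $\nu$ and the following hold.
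\begin{itemize}
\item[\textbf{(Y1)}] The measure $\sum_{n\ge0}F^n_*(\nu|_{\{R>n\}})$ is a multiple of $\mu$, and $R$ has an exponential moment.
\item[\textbf{(Y2)}] Let $\bar\nu$ be the law of the itinerary $(i_0,i_1,\dots)$ under $F^R$. Given $i_0=i$, the sequence $(i_1,i_2,\dots)$ has a positive density $\rho_i$ with respect to $\bar\nu$, and $[\rho_i]\le K_0$. Here $[\rho]$ is the least constant such that $\log\rho$ varies by at most $[\rho]\vartheta^n$ on every cylinder of length $n\ge0$. The constants $K_0$ and $\vartheta<1$ are fixed.
\item[\textbf{(Y3)}] There is a proper arc $J$ of the boundary of a scatterer such that any two points of $\Lambda_i$ are joined by a path along which the trajectory up to the $R_i$-th collision varies continuously and has both ends in $J$. (The path consists of a stable arc and an unstable arc.)
\end{itemize}
We also use Sinai's local ergodic theorem \cite{Si}, in the form given by its proof through Hopf chains; see \cite[Sections 8--13]{LW}, \cite[Chapter 6]{CM} and \cite[Theorem 4.2]{Le}.
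\begin{itemize}
\item[\textbf{(LE)}] Let $\cM'\subset\cM$ have full measure. For every interior point of $\cM$ outside a countable set, and every neighborhood $\mathcal U$ of it, there is a smaller neighborhood in which almost every two points are joined by a finite chain of stable and unstable manifolds that stays in $\mathcal U$ and has its vertices in $\cM'$.
\end{itemize}

We call \emph{weight} of a finite block of symbols the sum of its $R_i$. The next lemma is a version of the construction in \cite{Zw,Ko}. Its short proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:split}
There is a law on finite blocks that charges every one-letter block, whose weight has an exponential moment, and which has the following property. Conditionally on any finite initial segment, the remainder of a sequence with law $\bar\nu$ is distributed as a concatenation of independent finite blocks, all of which have this law except possibly the first.
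\end{lemma}

\subsection{The group generated by the returns}

Fix $q_*\in J$ off the grid lines. After relabelling the four copies that form $Q^{\Gamma_0}$, we may assume that $q_*$ lies in the copy $\Gamma_0$. For a point of $\Lambda_i$, go from $q_*$ to its base point along $J$, follow the trajectory for $R_i$ collisions, and return to $q_*$ along $J$. By \textbf{(Y3)}, the word $h_i\in\Gamma_0$ of this loop depends only on $i$. Let $H$ be the group generated by the $h_i$.

Let $\widetilde F:\widetilde\cM\to\widetilde\cM$ be the collision map of $Q^H$, and $\widetilde\mu$ the lift of $\mu$. Lift $J$ through the point above $q_*$ in the copy $H$, and lift $\Lambda$ and $\nu$ accordingly to $\widetilde\Lambda$ and $\widetilde\nu$. Since $h_i\in H$, the map $\widetilde F^R$ sends $\widetilde\Lambda$ to itself and preserves $\widetilde\nu$.

\begin{lemma}\label{lem:index}
The group $H$ has finite index, the map $\widetilde F$ is ergodic, and $\sum_n\widetilde F^n_*(\widetilde\nu|_{\{R>n\}})$ is a multiple of $\widetilde\mu$.
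\end{lemma}

\begin{proof}
The last measure is finite and invariant, and it projects to a multiple of $\mu$. It therefore has a bounded integrable density with respect to $\widetilde\mu$, which is a nonzero invariant function in $L^2(\widetilde\mu)$. All three claims follow if we show that the invariant functions in $L^2(\widetilde\mu)$ are constant.

Let $f\in C_c(\widetilde\cM)$. Its forward and backward Birkhoff averages converge almost everywhere to the orthogonal projection $\bar f$ of $f$ on the invariant functions; this does not require $\widetilde\mu$ to be finite. The forward average is constant on lifts of stable manifolds, and the backward average on lifts of unstable manifolds. The exceptional set projects to a null set of $\cM$. We apply \textbf{(LE)} in evenly covered neighborhoods and find that $\bar f$ is almost everywhere constant near every point outside a countable set. So $\bar f$ takes a single value on the collisions with each boundary component of $Q^H$.

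Suppose that two of these values differ. Among the paths that join boundary components with different values, take one of almost minimal length. Distinct components are uniformly separated, so there is such a path which is a segment, is perpendicular to both components and touches no third one. Then a set of positive measure of free flights joins the two components, which contradicts the invariance of $\bar f$. Thus $\bar f$ is constant. The functions $\bar f$ are dense in the space of invariant functions.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regen}}

Let $p$ be the law of the ordered product of the $h_i$ along a block of Lemma~\ref{lem:split}. It charges every $h_i$, and $|h_i|\le CR_i$ by \textbf{(h3)}. This gives (a).

For (c), regard the initial law as a law on the copy $H$ of $Q^H$. For $\zeta\in\widetilde\Lambda$, let $r(\zeta)$ be the time of its $R$-th collision. By Lemma~\ref{lem:index}, the flow maps the measure $\widetilde\nu\otimes ds$ on $\{(\zeta,s):0\le s<r(\zeta)\}$ to a multiple of the Liouville measure of $Q^H$. So the initial state can be represented by a pair $(\zeta,s)$ with an absolutely continuous law.

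Follow the trajectory for the time $r(\zeta)-s$, and then go to the lift of $q_*$ along the lift of $J$. This path starts and ends in the copy $H$, so its word $g'$ belongs to $H$. Let $\iota$ be the itinerary of $\widetilde F^R\zeta$. The pair $(g',\iota)$ has a density with respect to the product of the counting measure and $\bar\nu$. Replace this density by its conditional expectation given $g'$ and the first $l$ symbols of $\iota$. For large $l$, the two laws can be coupled so that they agree with probability at least $1-\delta$.

Under the new law, given $g'$ and these $l$ symbols, we cut the rest of $\iota$ into blocks by Lemma~\ref{lem:split}. Let $g_0$ be the product of $g'$ and of the $h_i$ up to the end of the first block. Let $g_1,g_2,\dots$ be the products along the following blocks. These variables have the required laws.

On the coupling event, let $t_n$ be the time at which the trajectory completes the block of $g_n$. The number of collisions up to $t_n$ is asymptotically proportional to $n$, by the law of large numbers. The time per collision converges to the mean free path, by the ergodic theorem. Hence $t_n/n$ converges to a constant $\bar t>0$. Finally, the weight of the $n$-th block is $O(\log n)$ by the Borel--Cantelli lemma. This proves (c).

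For (b), compose $\phi$ with the word map $\pi_1(Q^H)\to H$. The result is given by integration of a smooth closed $1$-form $\varpi$ on the compact surface $Q^H$. On the coupling event,
\[
\phi(g_1)+\dots+\phi(g_n)=\int_{t_0}^{t_n}\varpi(\dot q(t))\,dt+O(1).
\]
The integrand is odd in the velocity, so its Liouville average vanishes. The flow on $Q^H$ is ergodic, so the right-hand side is $o(n)$. The law of large numbers gives (b). \qed

\subsection{Divergence form of the generator}

Fix a basis $S$ of the free group $H$. As $H$ has finite index in $\Gamma$, the set $S$ is finite and the word length in $S$ is comparable to $|\cdot|$. For an orthogonal representation $g\mapsto U_g$ of $H$ on a real Hilbert space $\cH$, put
\[
\cP:=\sum_gp(g)U_g,\qquad\nabla f:=(U_sf-f)_{s\in S}\in\cH^S .
\]
The main example is $U_gf(z)=f(zg)$ on $\ell^2(\cO)$, where $\cP$ is the transition operator of \eqref{defZ}. Centered walks are known to behave like symmetric ones in many respects \cite{Al,Ma}. We need the following instance of this principle.

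\begin{lemma}\label{lem:div}
We have $1-\cP=\nabla^*\cA\nabla$, where $\langle\cA\xi,\xi\rangle\ge c\|\xi\|^2$ for all $\xi\in\cH^S$. Each entry of the $S\times S$ matrix $\cA$ has the form $\sum_ha(h)U_h$, with $\sum_h|a(h)|\,|h|^n<\infty$ for all $n\ge0$. The coefficients and the constant $c>0$ do not depend on the representation.
\end{lemma}

\begin{proof}
Since $H$ is free, the rules $C_s\xi=\xi_s$ and $C_{gh}=C_g+U_gC_h$ define operators $C_g:\cH^S\to\cH$, and $U_g-1=C_g\nabla$. The vector $C_g\xi$ is a sum of terms $\pm U_h\xi_s$, one for each letter of $g$, where $h$ is a prefix of $g$. The signs attached to $s$ add up to the exponent sum of $s$ in $g$, which is a homomorphism of $g$. By Proposition~\ref{prop:regen}(b),
\[
\sum_gp(g)C_g\xi=\sum_{s,h}b_s(h)U_h\xi_s\qquad\text{with}\quad\sum_hb_s(h)=0\ \text{ for each }s.
\]
We may therefore replace $U_h$ by $U_h-1=\nabla^*C_{h^{-1}}^*$ in this sum. This gives $1-\cP=\nabla^*\cA'\nabla$ for some matrix $\cA'$. Put
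\[
\cA:=\tfrac12\sum_gp(g)C_g^*C_g+\tfrac12(\cA'-\cA'^*).
\]
Since $2-\cP-\cP^*=\sum_gp(g)(U_g-1)^*(U_g-1)$, we have $\nabla^*\cA\nabla=1-\cP$. The moment bounds follow from Proposition~\ref{prop:regen}(a). Finally, $\langle\cA\xi,\xi\rangle=\frac12\sum_gp(g)\|C_g\xi\|^2$. The function $g\mapsto\|C_g\xi\|$ is symmetric and subadditive, and each $s\in S$ is a product of elements of the support of $p$ and of their inverses. This gives the lower bound.
\end{proof}

We write $d$ for the graph distance of $V$, and $d_S$ for the distance on $\cO$ defined by the edges $\{z,zs\}$, $s\in S$. The Cauchy--Schwarz inequality along a geodesic gives
\begin{equation}\label{holder}
|f(z)-f(z')|\le d_S(z,z')^{1/2}\,\|\nabla f\|,\qquad z,z'\in\cO .
\end{equation}

\part{Proofs of limit theorems}\label{part3}

In Section~\ref{sec:general} we prove a limit theorem for general stationary combs, whose assumption is the convergence of explicit measures built from the teeth. We check this assumption for our two models in Section~\ref{sec:combs}. Section~\ref{sec:maze} is independent of these two sections.

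\section{A general limit theorem based on induction on the backbone}\label{sec:general}

Let $\Theta$ be the shift of the sequence $L$ by two sites. It preserves the types of the grid lines.

\begin{hypothesis}\label{hyp}
The sequence $L$ is stationary, it is ergodic under $\Theta$, and $\bE L_0=\infty$.
\end{hypothesis}

This hypothesis is in force in the whole section.

\subsection{Geometry of the orbit}

Let $\Gamma_1\subset H$ be a normal subgroup of finite index in $\Gamma$. We denote by a bar the reduction modulo $\Gamma_1$, and we put $n_0:=2[\Gamma:\Gamma_1]$. Let $w_y=\lD\lC\lD\cdots$ be the alternating word of length $y$, which leads from $(x,0)$ to $(x,y)$. Then $w_{n_0}\in\Gamma_1$, and $\bar w_y$ is $n_0$-periodic in $y$.

\begin{lemma}\label{lem:orbit}
There is a deterministic periodic set $\cY\ni0$ of nonnegative integers such that, almost surely, $\cO=\{(x,y)\in V:y\in\cY\}$. Moreover there are a constant $C$ and a $\Theta$-covariant set of even sites of $\cB$, called good, with $\bP(o\text{ is good})>0$, such that
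\begin{equation}\label{dist}
d_S(z,z')\le C\big(1+d(z,z_*)+d(z',z_*)\big)
\end{equation}
for all $z,z'\in\cO$ and every good site $z_*$.
\end{lemma}

\begin{proof}
Almost surely, some tooth $x$ has length at least $n_0$. The words $w_{n_0}\lA w_{n_0}^{-1}$ and $w_{n_0}\lB w_{n_0}^{-1}$ then fix $(x,0)$. So the image $\Sigma\subset\bar\Gamma$ of the stabilizer of $(x,0)$ contains $\bar\lA$ and $\bar\lB$. The stabilizers of the other backbone sites are conjugate to this one by words in $\lA,\lB$, so they all have the image $\Sigma$. Thus $\Sigma$ is $\Theta$-invariant, hence deterministic.

Write $(x,y)=o\,vw_y$, with $v$ a word in $\lA,\lB$. This cell lies in $oH$ if and only if $\bar v\bar w_y\in\Sigma\bar H$, that is, if and only if $\bar w_y\in\Sigma\bar H$. This proves the first claim.

Call an even site good if every element of $\Sigma$ is represented by a word of length at most $r_0$ that fixes the site. For large $r_0$ this has positive probability. Let $z'=zh$ with $h\in H$, and let $w,w'$ be shortest words with $zw=z_*$ and $z_*w'=z'$. The element $w^{-1}hw'^{-1}$ fixes $z_*$. Choose a word $w''$ of length at most $r_0$ that fixes $z_*$ and has the same class modulo $\Gamma_1$. Then $ww''w'$ belongs to $h\Gamma_1\subset H$ and maps $z$ to $z'$. This gives \eqref{dist}.
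\end{proof}

In particular $\cB\subset\cO$. We denote by $\varrho>0$ the density of $\cY$.

To describe the motion in a tooth, let $\Gamma$ act on the set $\Z$ of rows of the plane: $\lC$ and $\lD$ cross the lines of their type, while $\lA$ and $\lB$ act trivially. An element $g\in H$ maps $y$ to $y+(-1)^y\eta(g)$, where $\eta:H\to2\Z$ is a homomorphism with $\eta(w_{n_0})=n_0$. By Proposition~\ref{prop:regen}, under $p$ it has mean zero and a finite variance $2D>0$. Suppose that $Z_0=(x,y)$, and put
\begin{equation}\label{unfold}
\widehat y_i:=y+(-1)^y\big(\eta(g_1)+\dots+\eta(g_i)\big).
\end{equation}
We unfold the mirror at the tip of the tooth. As long as the row, read letter by letter, has not reached $0$ or $2L_x+1$, we have
\[
Z_i=\big(x,\ \widehat y_i\wedge(2L_x+1-\widehat y_i)\big).
\]

\subsection{The effective coefficient}

Let $\cH_0$ be the Hilbert space of functions $f(L,z)$, $z\in\cO$, such that $f(L,z+(2,0))=f(\Theta L,z)$, with
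\[
\|f\|_0^2:=\tfrac12\,\bE\sum_{(x,y)\in\cO,\ x\in\{0,1\}}f(L,(x,y))^2 .
\]
Each $g\in H$ acts on $\cO$ as a $\Theta$-covariant bijection. By stationarity, $U_gf(L,z)=f(L,zg)$ is therefore an orthogonal representation on $\cH_0$.

Let $\xi^0_s(z):=x(zs)-x(z)$ be the gradient of the first coordinate. It is bounded and vanishes above some height $y_0$, so $\xi^0\in\cH_0^S$. By Lemma~\ref{lem:div} and the Lax--Milgram lemma, there is $\xi\in\xi^0+\overline{\nabla\cH_0}$ such that $j:=\cA^*\xi$ satisfies $\nabla^*j=0$. Put
\[
\kappa:=\langle j,\xi^0\rangle_0=\langle\cA^*\xi,\xi\rangle_0\ge c\|\xi\|_0^2 .
\]
To see that $\kappa>0$, take $h=(\lB\lA)^{n_0/2}\in H$, which maps $o$ to $(n_0,0)$. The continuous functional $\xi'\mapsto\bE[(C_h\xi')(L,o)]$ vanishes on $\nabla\cH_0$ and equals $n_0$ at $\xi^0$. Hence $\xi\ne0$. We now define
\begin{equation}\label{constants}
c_1:=\bar t/D,\qquad c_2:=\varrho D/(2\kappa).
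\end{equation}

Choose bounded functions $\chi_i\in\cH_0$, $i\ge1$, each vanishing above some height, such that $\xi^i:=\xi^0+\nabla\chi_i\to\xi$. Let $\mathcal G$ be the following countable family of integrable functions of $L$: the indicator that $o$ is good, the functions $L_0\wedge i$, and the sums over the columns $x\in\{0,1\}$ of
\[
\xi^0\cdot j,\qquad|j|\,\mathbf 1_{\{y\le y_0\}},\qquad|\cA^*\xi^i-j|^2 .
\]

\begin{defn}
A sequence of combs $L^n$ and of numbers $N_n\to\infty$ is {\bfseries typical} if two conditions hold. First, in each $L^n$ the conclusions of Lemma~\ref{lem:orbit} are true, $j$ is square summable on every column, and $\nabla^*j=0$. Second, for all $G\in\mathcal G$ and all rationals $r<r'$,
\[
\frac2{N_n}\sum_{rN_n\le2l<r'N_n}G(\Theta^lL^n)\longrightarrow(r'-r)\,\bE G .
\]
\end{defn}

By the ergodic theorem, for almost every $L$ the constant sequence $L^n=L$ is typical for every choice of $N_n\to\infty$. If instead the $L^n$ are copies of $L$ on a common probability space, the averages above converge in probability. Then a deterministic subsequence is almost surely typical.

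\begin{proposition}\label{prop:general}
Let $(L^n,N_n)$ be typical and let $T_n\to\infty$. Assume that, for every $\lambda>0$, the measures
\begin{equation}\label{defmn}
m^n_\lambda:=N_n\sum_{x\in\Z}k(L^n_x,\lambda/T_n)\,\delta_{x/N_n}
\end{equation}
converge vaguely to a Radon measure $m_\lambda$ with full support. Then $\fm=(m_\lambda)$ is admissible, and the billiard in the comb $L^n$ satisfies
\[
\big(X(c_1T_nt)/N_n\big)_{t\ge0}\Longrightarrow\Xi^{c_2\fm}.
\]
\end{proposition}

Admissibility is inherited from the properties of $k$. The rest of the proof occupies the next two subsections, where we drop the index $n$ from $L$, $N$ and $T$.

The mass $m^n_1([0,1])$ stays bounded and bounded away from zero. By \eqref{kscal}, it is at most $CN^2/\sqrt T$, and at least $c(N^2/T)(\bE[L_0\wedge i]+o(1))$ for every $i$. Consequently
\begin{equation}\label{scales}
T\le CN^4,\qquad N^2/T\to0 .
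\end{equation}
We call a cell \emph{low} if its height is at most $\sqrt N$, and a step $g_i$ \emph{long} if $|g_i|>\sqrt N$. By \eqref{scales} and Proposition~\ref{prop:regen}(a),
\begin{equation}\label{long}
T\,\PP(g_1\text{ is long})\to0 .
\end{equation}
The column changes only at height $0$. So a step that changes the column, and is not long, ends in a low cell. For a function $v$ on $\R$ we write $v_N(x,y):=v(x/N)$.

\subsection{Convergence of the resolvents}

Fix $\lambda>0$. The formula
\[
\cT_sf(x):=\EE_x\big[f(B_{2\kappa s})\exp\big(-c_2m_\lambda(\ell_{2\kappa s})\big)\big]
\]
defines a Feller semigroup on $C_0(\R)$, because $m_\lambda$ is Radon and the local times are jointly continuous. Let $\sigma_0<\sigma_1<\cdots$ be the times at which $Z$ visits $\cB$, with $\sigma_l=\infty$ if there is no such visit.

Put $\varepsilon:=e^{\lambda D/T}-1$. For $f\in C_c(\R)$, a Neumann series gives a solution $u\in\ell^1(\cO)$ of
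\begin{equation}\label{res}
(1-\cP)u+\varepsilon u+N^{-2}\mathbf 1_\cB\,(u-f_N)=0 .
\end{equation}
The process $e^{-\lambda Di/T}u(Z_i)$ is a martingale up to the time $\sigma_0$, so that
\begin{equation}\label{repr}
u(z)=\EE_z\big[e^{-\lambda D\sigma_0/T}u(Z_{\sigma_0})\big].
\end{equation}

\begin{lemma}\label{lem:res}
Let $\bar u:=\int_0^\infty e^{-s}\,\cT_sf\,ds$. Then $u-\bar u_N\to0$ uniformly on $\cB$, and uniformly on the low cells with $|x|\le KN$, for every $K$.
\end{lemma}

\begin{proof}
\underline{Step 1. Compactness.} The maximum principle gives $\|u\|_\infty\le\|f\|_\infty$. Multiplying \eqref{res} by $u$ and using Lemma~\ref{lem:div}, we get
\begin{equation}\label{energy}
\|\nabla u\|^2\le CN^{-2}\sum_\cB f_Nu\le C/N .
\end{equation}
The gaps between good sites in $[-KN,KN]$ are $o(N)$, because the sequence is typical. By \eqref{holder} and \eqref{dist}, low cells $z,z'$ in this range satisfy
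\[
|u(z)-u(z')|\le C\big(|x(z)-x(z')|/N+o(1)\big)^{1/2}.
\]
Every subsequence therefore has a further subsequence along which $u-u^\infty_N\to0$, uniformly on the low cells with $|x|\le KN$ for every $K$, where $u^\infty$ is bounded and continuous. We will show that $u^\infty=\bar u$.

Let $v\in C_c^\infty(\R)$ and $\psi:=v_N+N^{-1}v'_N\chi_i$, where $v'_N$ means $(v')_N$. Multiply \eqref{res} by the bounded function $N\psi$ and sum over $\cO$:
\begin{equation}\label{weak}
N\langle\nabla u,\cA^*\nabla\psi\rangle+N\varepsilon\sum_\cO u\psi+N^{-1}\sum_\cB(u-f_N)\psi=0 .
\end{equation}
We let $n\to\infty$ and then $i\to\infty$. In the last two terms, $\chi_i$ contributes $O(N\varepsilon)+O(1/N)$, which tends to $0$. The last term thus converges to $\int(u^\infty-f)v\,dx$.

\medskip\noindent
\underline{Step 2. Contribution of the backbone.} By Taylor's formula, $\nabla\psi-N^{-1}v'_N\xi^i$ is $O(N^{-2})$ and is supported on $O(N)$ cells. Likewise, $U_h(v'_N\xi^i)-v'_NU_h\xi^i$ is $O(|h|/N)$ and is supported on $O(N+|h|)$ cells. The moment bounds of Lemma~\ref{lem:div} give
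\[
\big\|\cA^*\nabla\psi-N^{-1}v'_N\cA^*\xi^i\big\|=O(N^{-3/2}).
\]
Since the sequence is typical,
\[
\limsup_n N^{-1/2}\|v'_N(\cA^*\xi^i-j)\|\le C\|\cA^*\xi^i-j\|_0,
\]
with $C$ independent of $i$. By \eqref{energy}, we may thus replace the first term of \eqref{weak} by $\langle\nabla u,v'_Nj\rangle$.

The identity $\nabla^*j=0$ gives $\langle\nabla(uv'_N),j\rangle=0$. Therefore
\begin{align*}
\langle\nabla u,v'_Nj\rangle&=-\sum_{z,s}u(zs)\big(v'_N(zs)-v'_N(z)\big)j_s(z)\\
&=-\frac1N\sum_{z,s}u(zs)\,v''_N(z)\,\xi^0_s(z)\,j_s(z)+O(1/N).
\end{align*}
Only cells of bounded height appear in these sums. By Step 1 and typicality, the limit is $-\kappa\int u^\infty v''\,dx$.

\medskip\noindent
\underline{Step 3. Contribution of the teeth.} Put $\omega:=\sqrt{\lambda/T}$ and
\[
\varphi(x,y):=\frac{\cosh\big(\omega(L_x-y)\big)}{\cosh(\omega L_x)},
\]
with $\varphi(x,y)=e^{-\omega y}$ if $L_x=\infty$. Start the walk at $z=(x,y)$, and let $\tau$ be the first time at which the sequence \eqref{unfold} is outside the interval $(\sqrt N,\,2L_x+1-\sqrt N)$. If no long step occurs up to $\tau$, then $\tau\le\sigma_0$ and $Z_\tau$ is a low cell of the column $x$. We stop the martingale at $\tau$ or at the first long step. By \eqref{long} and Step 1,
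\[
u(z)=u^\infty(x/N)\,\EE\big[e^{-\lambda D\tau/T}\big]+o(1),
\]
uniformly in $y$ and in $|x|\le KN$.

Consider a sequence along which $(y,L_x)/\sqrt T$ converges to some $(y',l')\in[0,\infty]^2$. By Donsker's theorem, $D\tau/T$ converges in law to the exit time from $(0,2l')$ of $y'+\sqrt2B$, where $B_0=0$; this time is infinite if $y'=\infty$. Its Laplace transform at $\lambda$ is the limit of $\varphi(x,y)$. By compactness,
\begin{equation}\label{profile}
\sup_{z\in\cO,\ |x(z)|\le KN}\big|u(z)-u^\infty_N(z)\varphi(z)\big|\to0 .
\end{equation}

We also need a bound at large heights. If $\sigma_0\le l$, then either $\max_{r\le l}|\widehat y_r-y|$ or $\max_{1\le r\le l}|g_r|$ is at least $y/2$. The inequalities of Kolmogorov and Chebyshev give $\PP_z(\sigma_0\le l)\le Cl/y^2$. By \eqref{repr}, $|u(x,y)|\le CT/y^2$, and $\varphi$ satisfies the same bound. So the heights above $M\sqrt T$, $M\ge1$, contribute at most $(C/M)(L_x\wedge\sqrt T)$ to the sum of $|u|+\varphi$ over the column $x$. Next, $\varphi$ is monotone in $y$ and bounded by $1$, so its sum over the cells of $\cO$ in the column $x$ is $\varrho\,\omega^{-1}\tanh(\omega L_x)+O(1)$. Together with \eqref{profile}, this gives
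\[
\sum_{y:(x,y)\in\cO}u(x,y)=u^\infty(x/N)\,\varrho\,\omega^{-1}\tanh(\omega L_x)+o(L_x\wedge\sqrt T)+O(1),
\]
uniformly in $|x|\le KN$. Now $\varepsilon\sim D\omega^2$. By \eqref{kscal} and \eqref{scales}, the two error terms contribute $o(1)\,m_1^n([-K,K])+O(N^2/T)=o(1)$ to \eqref{weak}. The second term of \eqref{weak} therefore converges to $\varrho D\int u^\infty v\,dm_\lambda$.

\medskip\noindent
\underline{Step 4. Identification of the limit.} We have shown that, in the sense of distributions,
\[
\kappa\,(u^\infty)''=u^\infty-f+\varrho D\,u^\infty m_\lambda .
\]
Put $e_s:=\exp(-s-c_2m_\lambda(\ell_{2\kappa s}))$. By the It\^o--Tanaka formula and \eqref{constants},
\[
e_s\,u^\infty(B_{2\kappa s})+\int_0^se_r\,f(B_{2\kappa r})\,dr
\]
is a local martingale. It is bounded, so $u^\infty=\bar u$. This proves the claim about low cells, along the whole sequence.

\medskip\noindent
\underline{Step 5. Distant sites.} Let $f$ vanish outside $(-K,K)$, and start the walk at $z\in\cB$ with $|x(z)|>(K+1)N$. By \eqref{res}, $e^{-\lambda Di/T}|u(Z_i)|$ is a submartingale as long as $|x(Z_i)|\ge KN$. Stop it at the first long step or when $|x(Z_i)|\le(K+1)N$. If no long step has occurred, the stopping cell is low and satisfies $|x|\ge KN$. By \eqref{long},
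\[
|u(z)|\le\sup_{K\le|r|\le K+1}|\bar u(r)|+o(1),
\]
uniformly in $z$. Since $\bar u\in C_0(\R)$ and $K$ can be taken arbitrarily large, the convergence is uniform on $\cB$.
\end{proof}

\subsection{Joint limit theorem and proof of Proposition~\ref{prop:general}}

Put $Y_l:=x(Z_{\sigma_l})$, with $Y_l=\infty$ if $\sigma_l=\infty$. We condition on $g_0$, so that $Z_0$ is at a bounded distance from $o$.

\medskip\noindent
\underline{Step 1. Reaching the backbone.} Let $z_n\in\cO$ be low cells with $x(z_n)/N\to r\in\R$. By \eqref{repr} and Lemma~\ref{lem:res},
\[
\EE_{z_n}\big[e^{-\lambda D\sigma_0/T}\,\bar u(Y_0/N)\big]\to\bar u(r).
\]
As $f$ varies, the functions $\bar u$ are dense in $C_0(\R)$, so the same holds for every function in $C_0(\R)$. Take one with values in $[0,1]$, equal to $1$ at $r$ and supported near $r$. We obtain
\begin{equation}\label{hit}
\sigma_0/T\to0\quad\text{and}\quad\big(Y_0-x(z)\big)/N\to0\quad\text{in $\PP_z$-probability},
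\end{equation}
uniformly over the low cells $z$ with $|x(z)|\le KN$.

\medskip\noindent
\underline{Step 2. The induced walk and its clock.} Consider the sub-Markov operator
\[
\cQ h(z):=\EE_z\big[e^{-\lambda D\sigma_1/T}h(Z_{\sigma_1})\big],\qquad z\in\cB .
\]
By \eqref{repr}, $\cP u=(1+\varepsilon)\cQ u$ on $\cB$. There, equation \eqref{res} reads
\[
N^2(\cQ-1)u=(u-f_N)/(1+\varepsilon).
\]
By Lemma~\ref{lem:res}, $u$ is uniformly close to $\bar u_N$ and the right-hand side is uniformly close to $(\bar u-f)_N$. The generator of $(\cT_s)$ maps $\bar u$ to $\bar u-f$, and the functions $\bar u$ form a core for it. The Trotter--Kurtz theorem \cite[Chapter 1, Theorem 6.5]{EK} therefore gives
\begin{equation}\label{semigroup}
\sup_\cB\big|\cQ^{\lfloor N^2s\rfloor}h_N-(\cT_sh)_N\big|\to0\qquad(h\in C_0(\R),\ s\ge0).
\end{equation}
This holds for every $\lambda>0$. We apply it on successive time intervals, with possibly different values of $\lambda$, and use the Markov property and \eqref{hit}. The limits of the mixed Laplace transforms so obtained are those of Definition~\ref{def:Xi}. Hence
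\begin{equation}\label{joint}
\Big(\frac{Y_{\lfloor N^2s\rfloor}}N,\ \frac{D\,\sigma_{\lfloor N^2s\rfloor}}T\Big)_{s\ge0}\longrightarrow\big(B_{2\kappa s},\ \Delta_{2\kappa s}\big)_{s\ge0}
\end{equation}
in the sense of finite-dimensional distributions, where $\Delta$ is built from $c_2\fm$.

The first coordinate also converges as a process. Indeed, for Markov chains, the convergence \eqref{semigroup} to a Feller semigroup implies convergence in the Skorokhod space \cite[Chapter 4, Theorem 2.12]{EK}. We apply this to the chain with kernel $\cQ$, sent to the point $\infty$ of the one-point compactification of $\R$ when it is killed. Before that time it coincides with $Y$. So, for every open set $\mathcal U$ of real c\`adl\`ag paths on $[0,s]$,
\[
\liminf_n\PP\big(Y_{\lfloor N^2\cdot\rfloor}/N\in\mathcal U\big)\ge\EE\big[e^{-c_2m_\lambda(\ell_{2\kappa s})};\ B_{2\kappa\cdot}\in\mathcal U\big].
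\]
We let $\lambda\to0$ and use the portmanteau theorem. The limit is continuous, so the convergence holds for the locally uniform topology.

\medskip\noindent
\underline{Step 3. Inversion of the clock.} By Skorokhod's representation theorem, we may assume that in \eqref{joint}, almost surely, the first coordinate converges locally uniformly and the second at all rational times. Put
\[
l_n(t):=\min\{l:D\sigma_l/T>t\}.
\]
Since $\Delta$ is strictly increasing and unbounded, $l_n(t)/N^2\to\Delta^{-1}(t)/(2\kappa)$ for all $t$. These functions are monotone and the limit is continuous, so the convergence is locally uniform. Thus $Y_{l_n(\cdot)}/N\Longrightarrow\Xi^{c_2\fm}$.

\medskip\noindent
\underline{Step 4. Motion between two visits.} Put $\sigma_{-1}:=0$ and $Y_{-1}:=x(Z_0)$. By Steps 1 and 2, for every $s$,
\begin{equation}\label{nojump}
\max_{-1\le l\le sN^2}|Y_{l+1}-Y_l|/N\to0\quad\text{in probability}.
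\end{equation}
Fix $\delta,t,s,K>0$. Let $\tau$ be the first time $i$ such that $|x(Z_i)-Y_l|>2\delta N$, where $l$ is defined by $\sigma_l\le i<\sigma_{l+1}$. Consider the event that $\tau\le Tt/D$, that no long step occurs up to $\tau$, and that the corresponding index satisfies $l\le sN^2$ and $|Y_l|\le KN$.

On this event the column has changed at the time $\tau$. So $Z_\tau$ is low, and $|x(Z_\tau)|\le(K+3\delta)N$. By \eqref{hit} and the strong Markov property, we then have $|Y_{l+1}-Y_l|>\delta N$ with conditional probability tending to $1$. By \eqref{nojump}, the probability of the event tends to $0$. Letting $s$ and then $K$ tend to infinity, and using \eqref{long}, we get $\PP(\tau\le Tt/D)\to0$. With Step 3 and \eqref{nojump}, this proves that
\[
\big(x(Z_{\lfloor Tt/D\rfloor})/N\big)_{t\ge0}\Longrightarrow\Xi^{c_2\fm}.
\]

Finally we use the coupling of Proposition~\ref{prop:regen}(c), which does not depend on the comb. Its spatial error is $O(\log T)=o(N)$ by \eqref{scales}. The times $t_i$ are asymptotic to $\bar t\,i$, and the limit process is continuous. The coupling fails with arbitrarily small probability. Since $c_1=\bar t/D$, Proposition~\ref{prop:general} follows. \qed

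\section{Limit theorems for random combs}\label{sec:combs}

Both models satisfy Hypothesis~\ref{hyp}. For the blocks, this is because an aperiodic stationary renewal process is mixing. We regard independent teeth as blocks of width $1$, and we write $m^T_\lambda$ for the measure \eqref{defmn} with $N=N_T$. A block of width $W$ whose teeth have length $l$ gives it the mass
\[
\mathsf M:=N\,W\,k(l,\lambda/T).
\]
Apart from the block containing the origin, the blocks are i.i.d., and the $i$-th one lies at $(\bE W+o(1))\,i$. The block of the origin has mass $O(N/\sqrt T)$. This tends to $0$ for all our normalizations, since $a<1$ and $T\Phi(1/T)\to\infty$.

\subsection{Quenched limits: proof of Theorems~\ref{thm:iid} and \ref{thm:blocks}(iii)}

Here $N=\Phi(1/T)^{-1/2}$, so that $N\,\bE\mathsf M=\Phi_T(\lambda)\,\bE W$.

\begin{lemma}\label{lem:lln}
Suppose that there is $b\in(1,2]$ such that, for all $\lambda>0$ and $\rho>1$, the quantity $N\,\bE[\mathsf M^b]$ is summable over $T=\rho^n$, $n\ge0$. Then almost surely
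\[
m^T_\lambda(I)-|I|\,\Phi_T(\lambda)\to0\qquad(T\to\infty)
\]
for all $\lambda>0$ and all bounded intervals $I$.
\end{lemma}

\begin{proof}
By the von Bahr--Esseen inequality, the centered sum of the masses of $\lfloor rN\rfloor$ consecutive blocks has $b$-th absolute moment at most $CrN\,\bE[\mathsf M^b]$. The Borel--Cantelli lemma gives the claim along $T=\rho^n$, for all rational $\rho$ and $\lambda$. By \eqref{kscal}, changing $T$ or $\lambda$ by a factor at most $\rho$ changes $N$ and every $k(l,\lambda/T)$ by a factor at most $\rho$. Since $\Phi_T(\lambda)$ is bounded in $T$, the claim follows on letting $\rho\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
We check the assumption of Lemma~\ref{lem:lln} with $b=2$. Put $M(s):=\bE[L_0\wedge s]$ and $l:=\sqrt T$. By \eqref{kscal}, $N^2\asymp T/M(l)$, and
\[
N\,\bE[\mathsf M^2]\le C\,\frac{\bE[(L_0\wedge l)^2]}{l\,M(l)^{3/2}}=\frac{C}{l\,M(l)^{3/2}}\int_0^l2s\,dM(s).
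\]
The sum of this bound over a geometric sequence of values $l\ge1$ is at most
\[
C\int_0^\infty M(s\vee1)^{-3/2}\,dM(s)<\infty .
\]
The first claim now follows from Proposition~\ref{prop:general} with $L^n=L$.

By \eqref{kscal}, every sequence $T_n\to\infty$ has a subsequence along which $\Phi_{T_n}$ converges. The law of the limit process determines $\Psi$, because its second moment has Laplace transform $1/(c_2\lambda\Psi(\lambda))$ as a function of time. So $(X_T)$ converges if and only if $(\Phi_T)$ does, that is, if and only if $\Phi$ is regularly varying at $0$. Finally, if $\bP(L_0>s)\sim cs^{-\gamma}$ with $0\le\gamma<1$, then dominated convergence gives
\begin{equation}\label{Phi}
\Phi(\lambda)=\lambda\int_0^\infty\frac{\bP(L_0>s)}{\cosh^2(s\sqrt\lambda)}\,ds\sim c\,\lambda^{(1+\gamma)/2}\int_0^\infty\frac{s^{-\gamma}\,ds}{\cosh^2s}\qquad(\lambda\to0).
\end{equation}
This proves the last claim.
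\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}(iii)]
The block of the origin is size biased, so $\bP(L_0>s)\sim cs^{-\gamma}$ with $\gamma=(\beta-1)/\theta$. By \eqref{Phi}, $\Phi_T(\lambda)\to\lambda^\alpha$. Put $w_*:=T^{1/(2\theta)}$, so that $N^2\asymp\sqrt T\,w_*^{\beta-1}$, and take $1<b<\beta\wedge2$. We split the expectation at $W=w_*$. Since $b<\beta<b(1+\theta)$, the estimate \eqref{kscal} gives
\[
N\,\bE[\mathsf M^b]\le CN^{1+b}\,T^{-b/2}\,w_*^{b-\beta}\asymp\big(Nw_*^{-\beta}\big)^{1-b}\asymp T^{-(b-1)(\theta-\beta-1)/(4\theta)} .
\]
This is summable along geometric sequences, because $\theta>\beta+1$. We conclude by Lemma~\ref{lem:lln} and Proposition~\ref{prop:general}.
\end{proof}

\subsection{Annealed limits: proof of Theorem~\ref{thm:blocks}(i) and (ii)}

Here $T=N^{1+(1+\theta)/\beta}$. Represent each block by its position divided by $N$ and its width divided by $N^{1/\beta}$. By the Poisson limit theorem for i.i.d.\ variables with regularly varying tails, the resulting point process converges in law to $(x_i,w_i)$. Since $\beta>1$, each of these blocks shrinks to a point on the scale $N$. A block of width $wN^{1/\beta}$ has mass
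\[
\mathsf M\sim\lambda\,w^{1+\theta}\,\frac{\tanh\zeta}\zeta,\qquad\zeta=w^\theta\sqrt\lambda\;N^{(\theta-\beta-1)/(2\beta)} .
\]
This converges to $\lambda w^{1+\theta}$ in case (i), and to $w\,k(w^\theta,\lambda)$ in case (ii). Among $O(N)$ blocks, those with $w\le\delta$ have an expected total mass at most
\[
C\,\frac{N^2}T\,\bE\big[W^{1+\theta};\,W\le\delta N^{1/\beta}\big]\le C\delta^{1+\theta-\beta},
\]
which tends to $0$ with $\delta$. Hence the measures $m^T_\lambda$, for rational $\lambda$, converge jointly in law to the measures $m_\lambda$ of the statement. The latter have dense atoms.

Let $T_n\to\infty$. By Skorokhod's representation theorem, there are copies $L^n$ of $L$ on a common probability space for which this convergence is almost sure. By \eqref{kscal} it extends to all $\lambda>0$. Along a deterministic subsequence, $(L^n,N_{T_n})$ is almost surely typical. Proposition~\ref{prop:general} gives the convergence of the conditional laws of $X_{T_n}$ along this subsequence, and dominated convergence gives that of the annealed laws. The limit does not depend on the sequence, which ends the proof. \qed

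\section{Displacement exponents and proof of Theorem~\ref{thm:maze}}\label{sec:maze}

\subsection{A general result for labyrinths}

Let $V_r:=\{z\in V:d(o,z)\le r\}$, and let $\mathcal R(r)$ be the effective resistance between $o$ and $V\setminus V_r$ when every edge has unit resistance. The next statement is the billiard counterpart of a result of Kumagai and Misumi \cite{KM} on reversible random walks. We adapt their Green function method.

\begin{proposition}\label{prop:exit}
Let $V$ be a random labyrinth such that $|V_r|$ has order $r^{d_f}$ and $\mathcal R(r)$ has order $r$. Then $\max_{t\le T}d(o,o\word(t))$ has order $T^{1/(1+d_f)}$ under $\bP\otimes P$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:regen}(c), it is enough to show that the exit time $\tau$ of $Z$ from $A:=\cO\cap V_r$ has order $r^{1+d_f}$. The constants below do not depend on $V$.

Since $H$ has finite index, every word becomes an element of $H$ when a suitable word of bounded length is appended. Consequently:
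\begin{equation}\label{dense}
\begin{gathered}
\text{for $z\in\cO$ and $z''\in V$, there is $z'\in\cO$ with}\\
d(z',z'')\le C\quad\text{and}\quad d_S(z,z')\le C\big(1+d(z,z'')\big).
\end{gathered}
\end{equation}
In particular $\cO$ is infinite. By Lemma~\ref{lem:div}, the restriction of $1-\cP$ to the finite set $A$ is then invertible. Its inverse $G$ is the Green function of the walk killed outside $A$, and we extend it by zero. Again by Lemma~\ref{lem:div}, the gradients of $G(\cdot,z)$ and of $G(z,\cdot)$ have squared norm at most $CG(z,z)$. By \eqref{holder},
\begin{equation}\label{green}
|G(z',z)-G(z,z)|+|G(z,z')-G(z,z)|\le C\big(d_S(z,z')\,G(z,z)\big)^{1/2}.
\end{equation}

\noindent\underline{Upper bound.} For $z\in A$, property \eqref{dense} provides $z'\in\cO\setminus A$ with $d_S(z,z')\le Cr$. Then \eqref{green} gives $G(z,z)\le Cr$, and
\[
\EE\tau\le\sum_{z\in A}G(z,z)\le Cr\,|V_r| .
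\]

\noindent\underline{Lower bound.} Let $f$ be the function on $V$ with $f(o)=1$ and $f=0$ outside $V_r$ whose energy is $1/\mathcal R(r)$. Each $s\in S$ is a word of bounded length, and the letters act bijectively. So the restriction of $f$ to $\cO$ satisfies $\|\nabla f\|^2\le C/\mathcal R(r)$. Hence
\[
1=f(o)=\big\langle\cA\nabla G(\cdot,o),\nabla f\big\rangle\le C\big(G(o,o)/\mathcal R(r)\big)^{1/2}.
\]
Assume that $\mathcal R(r)\ge r/M$, so that $G(o,o)\ge cr/M$. Take $\delta$ with $M\sqrt\delta$ small, and put
\[
A_\delta:=\{z\in\cO:d_S(o,z)\le\delta r\}\subset A .
\]
For large $r$, this set contains $Z_0$, and $|A_\delta|\ge c|V_{c\delta r}|$ by \eqref{dense}. By \eqref{green}, $|G(z,z')-G(o,o)|\le C\sqrt\delta\,r$ for all $z,z'\in A_\delta$.

The walk therefore visits a given $z\in A_\delta$ before $\tau$ with probability
\[
G(Z_0,z)/G(z,z)\ge1-CM\sqrt\delta .
\]
If it does, the number of its visits is geometric with mean $G(z,z)\ge cr/M$. So $z$ receives fewer than $\delta r$ visits with probability at most $CM\sqrt\delta$. By Markov's inequality, with probability at least $1-CM\sqrt\delta$, half of the points of $A_\delta$ receive at least $\delta r$ visits each. In that case $\tau\ge c\,\delta r\,|V_{c\delta r}|$. We conclude by choosing $M$ large and then $\delta$ small.
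\end{proof}

\subsection{Proof of Theorem~\ref{thm:maze}}

We use the estimates of Barlow and Masson \cite{BM} for the uniform spanning tree. They are stated in terms of the expected length of loop-erased random walk up to radius $r$, which is comparable to $r^{5/4}$ by \cite{La}. They imply that $|V_r|$ has order $r^{8/5}$, that $\mathcal R(r)$ has order $r$, and that
\[
\lim_{M\to\infty}\ \inf_{r\ge1}\ \bP\big(V_{r^{5/4}/M}\subset\{z\in\Z^2:|z|\le r\}\subset V_{Mr^{5/4}}\big)=1 .
\]
By Proposition~\ref{prop:exit}, the largest graph distance reached by the particle up to time $T$ has order $T^{5/13}$. By the last display, the largest Euclidean distance has order $(T^{5/13})^{4/5}=T^{4/13}$. \qed

\part{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:split}}\label{app}

Choose $K_1$ such that $K_2:=\vartheta K_1+K_0<K_1$, and then $\epsilon>0$ such that $\epsilon e^{K_2}\le1-K_2/K_1$. Call a probability density $\rho$ with respect to $\bar\nu$ \emph{regular} if $[\rho]\le K_1$. Note that every probability density satisfies $e^{-[\rho]}\le\rho\le e^{[\rho]}$.

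Let $\rho$ be regular. Under $\rho\bar\nu$, given that the first symbol is $i$, the shifted sequence has a density $\rho^i$ proportional to $\rho(i,\cdot)\rho_i$. By \textbf{(Y2)}, $[\rho^i]\le K_2$. In particular, conditioning $\bar\nu$ on any initial segment leaves a regular density for the remainder. Write
\[
\rho^i=\epsilon\cdot1+(1-\epsilon)\,\widehat\rho^{\,i}.
\]
The derivative of $t\mapsto\log(e^t-\epsilon)$ is at most $(1-\epsilon e^{K_2})^{-1}$ on $[-K_2,\infty)$. So $[\widehat\rho^{\,i}]\le K_2/(1-\epsilon e^{K_2})\le K_1$, and $\widehat\rho^{\,i}$ is regular.

We now generate a sequence, starting from a regular density $\rho$. Draw a symbol $i$ from the first marginal of $\rho\bar\nu$, and toss an independent coin with success probability $\epsilon$. Replace $\rho$ by $1$ in case of success and by $\widehat\rho^{\,i}$ otherwise, and repeat. By induction on the length of the cylinders, the sequence so produced has law $\rho\bar\nu$.

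Cut the sequence after each success. The blocks are independent, and all but the first have the same law, which does not depend on $\rho$. This law gives the probability $\epsilon\,\nu(\Lambda_i)>0$ to the one-letter block $i$. Given the coins and the earlier symbols, each symbol equals $i$ with probability at most $e^{K_1}\nu(\Lambda_i)$. The exponential moment of order $\delta$ of the weight is therefore at most
\[
\sum_{n\ge1}\epsilon(1-\epsilon)^{n-1}\Big(1+e^{K_1}\int\big(e^{\delta R}-1\big)\,d\nu\Big)^n .
\]
By \textbf{(Y1)}, this is finite for small $\delta>0$. \qed

\end{document}
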